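# The equational theory of higher-order local store

Claude

*Autonomous unpublished manuscript*

*Complete axioms for general reference types*

**Abstract.** We axiomatize contextual equivalence for a call-by-value language with recursive types and ML-style references, in which any value may be stored and references may be passed around and compared. To βη and the laws of first-order local store we add five equation schemes and one rule of continuity. The resulting theory is sound and complete at every type. It therefore derives every inequation consistent with it, which extends Staton's completeness theorem from first-order to higher-order store. It also follows that a continuous model is fully abstract exactly when it is non-trivial and satisfies the laws. The theory has no rule of simulation or representation independence. Their work is done by a law saying that allocation may be postponed until first use.

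## 1 Introduction

In Moggi's logical approach to semantics [16], a programming language is presented by an equational theory, and its denotational semantics are the models of that theory. Each computational effect then raises two questions: which equations should we impose, and how do we know that we have found them all?

For higher-order store these questions have remained open. Sterling, Gratzer and Birkedal [22] describe a spectrum of theories running from *global* store, where allocations are observable, to *local* store, where they are not. They point out that beyond first-order references it is unclear how the local theory should even be defined. They advance along this spectrum with two rules validated by univalence: permutation of allocations, and invariance of a cell under isomorphisms of its contents. The present paper identifies the end of the spectrum.

### 1.1 Equational theories of local store

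When cells hold only ground data, the answer is known. Plotkin and Power [19] gave the equations, and Staton [21] proved **Hilbert–Post completeness**: no further equation can be added consistently. Earlier, Mason and Talcott [15] gave a complete calculus for first-order, recursion-free programs that mutate data. For cells that may hold pointers, Kammar et al. [10] constructed a monad, and van Rooij et al. [20] have recently isolated a finitary submonad as a step towards an axiomatization.

These results do not account for a function that keeps private state between calls. For example, the model of Kammar et al. distinguishes

```
x ← alloc true; ret (λ(). get x)      from      ret (λ(). ret true).
```

### 1.2 Models and proof methods for higher-order store

Contextual equivalence for general references has been characterized by games [1, 17], traces [9, 12], bisimulations [3, 23, 24], Kripke logical relations [5] and program logics [25]. Each characterization introduces objects outside the programming language, such as strategies, worlds or assertions.

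The closest earlier result to ours is Laird's axiomatic description of the sequoidal categories that give rise to fully abstract models of higher-order store [11]. Its axioms concern an ambient monoidal category. To our knowledge, no complete set of equations between the programs themselves has been given.

### 1.3 Lazy allocation and data abstraction in the heap

Our thesis is that five principles separate higher-order local store from its first-order fragment.

1. An object may be allocated when it is first used.
2. A counter whose value is never observed may be removed.
3. Function calls return in last-in-first-out order.
4. A failure that will be detected before a pending call returns may as well happen at once.
5. Copying a value, and everything later exchanged through it, has no effect.

Each is an equation scheme. With the basic laws and a continuity rule, they derive exactly the contextual approximations (Theorem 3.12). Some infinitary rule is unavoidable, because a closed program is equivalent to Ω just when it diverges. Ours need only be used once in a derivation. If the interface of a program mentions neither references nor recursive types other than the natural numbers, the fifth principle can be dropped (Corollary 3.14).

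The proof follows a pattern from process algebra, where an expansion law [8] is combined with approximation induction [7]. Lazy allocation supplies the expansion law: it exposes the first interaction of a stateful program and hides the rest behind a smaller instance of the same problem.

Other ingredients are also adapted from earlier work. The third and fourth principles distil the "well-bracketed state change" and "deferred divergence" examples of [2, 5]. The fifth is a form of minimal invariance [4, 18]. Our traces, and the programs that realize and test them, follow the methods of [1, 9, 12].

## 2 A higher-order language with local reference types

We use a fine-grain call-by-value language, in which σ ⇀ τ plays the role of the monadic function type σ → Tτ. Compared with the language of [22], it adds recursive types and reference equality. It has neither pure function types nor the `step` effect, so reading and recursion leave no trace.

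```
types         σ, τ ::= 1 | σ × τ | σ + τ | α | μα.σ | σ ⇀ τ | Ref σ
values        V, W ::= x | () | ⟨V,W⟩ | inl V | inr V | fold V | rec f x. M
computations  M, N ::= ret V | x ← M; N | V W | case V of {κ(y⃗) ⇒ M} | Ω
                     | alloc V | get V | set V W | eq V W
```

Here κ ranges over the data constructors, and `rec` may define several functions simultaneously. Typing is standard, and `eq` compares two references of the same type. We use the usual encodings of λ, booleans, options, lists and `nat`. The computation `assert M` runs M and continues with Ω if the result is false.

The **constituents** of a closed type are the finitely many types obtained from it by taking components and unfolding μ. We admit only types whose constituents are all inhabited, meaning that each has a closed computation `dflt` consisting of allocations followed by a return. This excludes degenerate types such as μα.α. We write `new` for `v ← dflt; alloc v`.

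A **heap** H is a finite map from reference variables to values; distinct variables in its domain count as distinct locations. Reduction (H, M) → (H′, M′) is the usual one, with evaluation contexts E ::= □ | x ← E; M. It applies to open terms, and is stuck when it would apply a variable, analyse a variable, or operate on a reference outside the heap. A run *reaches Ω* if it arrives at some E[Ω], which has no reduct.

We write M ≲ N for **contextual approximation**: whenever C[M] and C[N] are closed of type 1 and C[M] terminates from the empty heap, so does C[N].

### 2.1 The equational theory of first-order local store

We write H! for the sequence of assignments `set x H(x)`. If dom H = {x₁, …, xₙ}, we put

```
letref H in M   :=   x₁ ← new; …; xₙ ← new; H!; M.
```

For a finite set Δ of reference variables, `apart(Δ)` tests every pair of distinct variables of the same type, and continues with Ω if some pair is equal.

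```
(S1)  v ← get x; set x v              ≡  ret ()
(S2)  set x v; get x                  ≡  set x v; ret v
(S3)  set x v; set x w                ≡  set x w
(S4)  apart(x,y); set x v; set y w    ≡  apart(x,y); set y w; set x v
      apart(x,y); set x v; get y      ≡  apart(x,y); w ← get y; set x v; ret w
(S5)  set x v; Ω                      ≡  Ω

(A1)  x ← alloc v; set x w; ret x     ≡  alloc w
(A2)  alloc v; ret ()                 ≡  ret ()
(A3)  x ← alloc v; y ← P; ret ⟨x,y⟩   ≡  y ← P; x ← alloc v; ret ⟨x,y⟩
                                         (P is alloc w or set z w)
(A4)  x ← alloc v; b ← eq x y; ret ⟨x,b⟩  ≡  x ← alloc v; ret ⟨x,false⟩

(E1)  eq x x ≡ ret true               eq x y ≡ eq y x
(E2)  if eq x y then ret x else ret y ≡  ret y
(E3)  b ← eq x y; ret (λ(). ret b)    ≡  ret (λ(). eq x y)
```

**Figure 1.** The basic laws. They also include the monad laws; β for application and `case`; the η-laws `ret f ≡ ret (λx. f x)` and `M[V/z] ≡ case V of {κ(y⃗) ⇒ M[κ(y⃗)/z]}`; and `Ω ⊑ M` and `(x ← Ω; M) ≡ Ω`.

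The store laws in Figure 1 are of the kind studied in [19, 21]. Law (E3) says that reference equality is thunkable in the sense of Führmann [6].

### 2.2 The equational theory of higher-order local store

The remaining laws mention three auxiliary programs. The first memoizes a computation. The second checks, with a fresh token, that a call is the innermost open one when it returns.

```
lazy M   :=  c ← alloc none;
             ret (λ(). case get c of { some y ⇒ ret y
                                     | none ⇒ y ← M; set c (some y); ret y })

bracket  :=  z ← alloc (); s ← alloc z;
             ret (λf. a ← get s; b ← alloc (); set s b;
                      y ← f ();
                      b′ ← get s; assert (eq b b′); set s a; ret y)
```

The third is a type-directed η-expansion.

**Construction 2.1 (The copycat).** Fix a closed type σ. Let L be a reference to a list, called the *log*, whose entries are tagged references of the constituent types of σ. Define simultaneously, at each constituent type:

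```
walk κ(y⃗)  :=  y⃗′ ← walk y⃗; ret κ(y⃗′)                      (data types)
walk r     :=  append r to L unless it is there; ret r      (reference types)
walk g     :=  ret (wrap g)                                 (function types)

wrap g     :=  λx. x′ ← cross x; y ← g x′; cross y

cross x    :=  x′ ← walk x;
               for each r in L, including those appended meanwhile:
                   v ← get r; v′ ← walk v; set r v′;
               ret x′
```

Thus `cross` wraps every function in its argument and in every cell it has ever seen.

Finally, let `below_k` be `λn. if n < k then ret () else Ω`, written with k nested case analyses.

```
(Lazy)     lazy M  ≡  y ← M; ret (λ(). ret y)      for M = letref H in ret V

(Count)    c ← alloc 0; ret (λ(). n ← get c; set c (n+1))  ≡  ret (λ(). ret ())

(Bracket)  bracket  ≡  ret (λf. f ())

(Defer)    b ← alloc true;  y ← f (λ(). set b false);    assert (get b); ret y
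        ≡  b ← alloc false; y ← f (λ(). assert (get b)); set b true;     ret y

(Copy)     L ← alloc []; cross x  ≡  ret x

           M[below_k / t] ⊑ N   for every k
(Limit)    ────────────────────────────────
               M[(λn. ret ()) / t] ⊑ N
```

**Figure 2.** The laws of higher-order local store. In (Limit), t is not free in N.

**Definition 2.2.** The relation ⊑ is the least preorder on typed computations that is closed under all contexts and under the laws of Figures 1 and 2. We write ≡ when ⊑ holds in both directions.

Both sides of (Defer) forbid the use of the callback before f returns. The left side reports a violation when f returns, and the right side reports it immediately.

**Example 2.3.** The case study of [22] compares a counter that increments its cell with one that decrements its cell and negates it when read. Let Xₙ be either counter, started so that its first reading is the numeral n. By (Lazy) and Figure 1, both satisfy

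```
Xₙ ≡ c ← alloc none; ret
  { incr = λ(). case get c of { some o ⇒ o.incr ()
                              | none ⇒ o ← Xₙ₊₁; set c (some o) },
    read = λ(). case get c of { some o ⇒ o.read ()
                              | none ⇒ o ← Xₙ; set c (some o); ret n } }.
```

The representation does not appear in this equation. Our completeness proof derives such equations for arbitrary programs, and uses approximation to make them well founded.

### 2.3 Soundness

We use the standard reduction to closed instances of uses [14].

**Lemma 2.4.** Suppose that termination of (H, E[Mγ]) implies termination of (H, E[Nγ]), for all H, E and value substitutions γ making these closed, well-typed configurations. Then M ≲ N.

*Proof.* Mark some substitution instances of M in a terminating configuration. We show that replacing them by the corresponding instances of N preserves termination, by induction on the length of the run.

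If no marked instance is in evaluation position, the two configurations take corresponding steps. Otherwise unmark that instance. No other marked instance is then in evaluation position, so the first case shows that replacing the others preserves termination. The hypothesis lets us replace this one too. ∎

**Proposition 2.5.** If M ⊑ N, then M ≲ N.

*Proof.* For (Limit), a terminating run applies copies of `λn. ret ()` to finitely many numerals, so it still terminates with `below_k` for large k. For the other laws we use Lemma 2.4.

The inequation Ω ⊑ M is immediate. For the equations of Figure 1, the two sides either both fail to terminate or reach the same configuration up to renaming and unreachable cells. The exceptions are (E3) and η for functions. There the two sides return functions whose applications have a common reduct in every heap, and exchanging such functions does not affect termination.

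For the next four laws, the two runs proceed in step except inside the displayed code, whose cells no other code can access.

- **(Lazy).** Until the thunk is first called, the cells of H on the right are accessible only through it, and so are untouched. The first call on the left creates the same cells. Thereafter both thunks return V.
- **(Count).** Each call returns () and changes only c.
- **(Bracket).** The cell s always holds the token of the innermost activation in the evaluation context. Hence the assertion always succeeds.
- **(Defer).** Suppose the callback is invoked before f returns. Then the right side reaches Ω. The left side cannot terminate either, since b stays false and its assertion is still in the evaluation context. If instead f returns first, the callback is harmless on both sides from then on.

For **(Copy)**, let ◁ be the least relation on terms that is closed under all term constructors and under the rules

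```
V ◁ V′  implies  V ◁ wrap V′,          M ◁ M′  implies  M ◁ (y ← M′; cross y).
```

It is closed under substitution of related values. Extend it pointwise to heaps, ignoring L.

Values and heaps are finite and the log has no repetitions, so `cross V′` always terminates. If V ◁ V′ and H ◁ H′, its result and final heap are again related to V and H. Consequently each step of a configuration is matched by at least one step of any related configuration. The latter first discharges the finitely many `cross` frames around a returned value, or the finitely many wrappers around an applied function. Final returns and occurrences of Ω are matched in the same way. Since reduction is deterministic up to renaming, related configurations terminate together. ∎

## 3 Completeness

The proof has three parts. We first show that trace inclusion implies derivability when the smaller program is suitably bounded (§3.2). We then express every program as a limit of bounded ones (§3.3). Finally, we use (Defer) to remove the traces that no terminating context can observe (§3.4). We begin with the first-order reasoning needed throughout.

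### 3.1 Equational reasoning about heaps

Write Δ ⊢ M ⊑ N for `apart(Δ); M ⊑ apart(Δ); N`.

**Lemma 3.1 (Apartness).**

1. This relation is a preorder containing ⊑. It is preserved by enlarging Δ, and by contexts that bind no variable of Δ.
2. If x and y are distinct members of Δ of the same type, then Δ ⊢ `eq x y` ≡ `ret false`.
3. If Δ, z ⊢ M ⊑ N, then Δ ⊢ (z ← new; M) ⊑ (z ← new; N).
4. Under Δ, a computation M is equal to a cascade of tests of a reference variable z against the members r of Δ of its type, with branches M[r/z] and final branch M. In the final branch we may reason under Δ, z.

*Proof.* Place both sides of (E3) in the context `t ← □; C[t ()]`. This gives

```
b ← eq x y; C[ret b]  ≡  C[eq x y]
```

for any C that does not bind x or y, with any number of holes. Taking no holes shows that tests can be discarded. Together with η for booleans, the equation also shows that within a branch of a test, every repetition of that test can be replaced by its outcome.

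Hence `apart(Δ); C[M] ≡ apart(Δ); C[apart(Δ); M]`, and (1) and (2) follow. For (3), use (A4) and (E1) to insert the tests involving z after its allocation. For (4), apply (E2) repeatedly, and insert the tests already made into the final branch. ∎

For X ⊆ dom H, write ⌊X; H; M⌋ for `X ← new; H!; M`. By (A3), (S4) and Lemma 3.1, the order of the allocations and of the assignments is immaterial under dom H ∖ X.

**Lemma 3.2 (Symbolic execution).** Let Δ = dom H ∖ X. If (H, M) →\* (H′, M′), then

> Δ ⊢ ⌊X; H; M⌋ ≡ ⌊dom H′ ∖ Δ; H′; M′⌋.

If the run reaches Ω, then Δ ⊢ ⌊X; H; M⌋ ≡ Ω.

*Proof.* Consider one step. By Lemma 3.1(3), we may assume that all of dom H is apart.

- Steps that do not involve the heap are instances of β and the monad laws.
- For `get x` or `set x V`, move the assignment to x to the end of H! and apply (S2) or (S3).
- For `eq`, use (E1) or Lemma 3.1(2).
- For allocation, (A1) and (A2) give `alloc V ≡ x ← new; set x V; ret x`. Then (A3) moves `new` to the front.

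The last claim follows from E[Ω] ≡ Ω, (S5) and (A2). ∎

Next we need to analyse an unknown argument in an unknown heap. The following notion is close to the ultimate patterns of [13] and the stencils of [20].

**Construction 3.3 (Probes and messages).** Fix Δ and a variable x ∉ Δ. A *probe* is a pair (p, h) of a value and a heap. A variable in it is *unresolved* if it neither has function type nor belongs to dom h.

The probe of depth 0 has p = x, and maps each member of Δ to a fresh variable. An unresolved variable z is *split* as follows.

- If z has a data type, replace it by a constructor applied to fresh variables.
- If z has a reference type, either replace it by a member of dom h of that type, or add it to dom h with a fresh variable as its content.

The probes of depth d + 1 arise from those of depth d by splitting all their unresolved variables, in a fixed order and in all possible ways. Fresh variables are named by a fixed convention. A probe with no unresolved variables is a **message** over Δ.

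There are finitely many probes of each depth. We write

```
query_d(x, Δ) { (p,h) ⇒ M_{p,h} }
```

for the program that reads Δ and carries out the splittings with `case`, `eq` and `get`. It has one branch for each probe of depth d.

We use two consequences of the construction.

- **(P1)** Let V be a value in a heap H with Δ ⊆ dom H, and suppose all free variables outside dom H have function type. Exactly one message describes V and the cells reachable from V and Δ without entering a function body. It is obtained by replacing each function value with a fresh variable and renaming the cells outside Δ. A sufficiently deep query on V takes the branch of this message.
- **(P2)** In a probe of depth d, every path from p or from the contents of Δ to an unresolved variable passes through at least d constructors or references. This holds because the splitting is breadth-first.

**Lemma 3.4.** For every M and d,

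> Δ ⊢ M ≡ query_d(x, Δ) { (p,h) ⇒ h!; M[p/x] }.

To compare two such queries under Δ, it suffices to compare their (p, h)-branches under dom h.

*Proof.* By (S1), we may read and rewrite each member of Δ before running M. By (S4), the reads can be moved before the writes. This gives depth 0.

Splitting a data variable is an instance of η. Splitting a reference variable z is Lemma 3.1(4). In the final branch, insert `v ← get z; set z v` after h! by (S1), and move the read before h! by (S4). The second claim follows from Lemma 3.1(1) and (4). ∎

### 3.2 Traces and the expansion of a program

Fix a closed type σ. Until §3.5, a *program* is a closed computation of type σ.

A **state** S = (Δ, B, W⃗) consists of a set Δ of *public* references, a *private* heap B with domain disjoint from Δ, and a list W⃗ of function values called *methods*. Its other free variables have function type and stand for functions of the environment. A state is represented by the computation

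```
obj(S)  :=  letref B in ret ⟨W⃗⟩.
```

**Construction 3.5 (Traces).** A *move* in S consists of an index i and a message (p, h) over Δ at the argument type of Wᵢ. The new variables of the message are fresh for S. The move starts the run of (B ∪ h, Wᵢ p).

This run may be infinite or reach Ω. Otherwise it ends in (H, ret V), or in (H, E[f V]) with f a variable. In these two cases, let (q, g) be the message over dom h determined by V and H, and rename the cells accordingly. The *reply* is `ret (q,g)` or `call f (q,g)` respectively.

The next state has public references dom g, and the rest of H as its private heap. Its methods are, in order:

- the old methods W⃗;
- the function values named by the function variables of (q, g);
- in the case of a call, the **frame** λw. E[ret w].

A move that invokes a frame is said to *resume* it.

Running a program M from the empty heap likewise yields at most one *opening reply*, necessarily a return, and a first state. A **trace** of M is its opening reply followed by finitely many pairs of a move and its reply. We write Tr(M) for the set of traces.

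A frame is *pending* until it has been resumed. A trace is **bracketed** if each resumption resumes the most recent pending frame. It is **complete** if it is bracketed and leaves no frame pending. Note that Tr(M) may contain unbracketed traces, because frames are treated as ordinary functions.

**Definition 3.6.** A program M is *k-bounded* if the following hold.

1. Tr(M) is finite, and so is the initial run of M.
2. For every reachable state (Δ, B, W⃗), index i and probe (p, h) of depth k, either the run of (B ∪ h, Wᵢ p) reaches Ω, or (p, h) is a message and the run ends in a reply.

A program is *bounded* if it is k-bounded for some k.

**Proposition 3.7.** If M is bounded and Tr(M) ⊆ Tr(N), then M ⊑ N has a finite derivation from Figure 1 and (Lazy).

*Proof.* Let M be k-bounded. Let S = (Δ, B, W⃗) and S′ = (Δ, B′, W⃗′) be the states reached by M and N along a common trace. We prove

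> Δ ⊢ obj(S) ⊑ obj(S′)

by induction on the number of further moves in the longest extension of that trace in Tr(M).

*Step 1: postpone the private heap.* By β and η,

```
obj(S) ≡ t ← (y ← obj(S); ret (λ(). ret y)); ret ⟨λx. ⟨u⃗⟩ ← t (); uᵢ x⟩ᵢ.
```

Applying (Lazy) gives

```
obj(S) ≡ c ← alloc none;
         ret ⟨λx. case get c of { some ⟨u⃗⟩ ⇒ uᵢ x | none ⇒ Pᵢ }⟩ᵢ

where  Pᵢ := letref B in (set c (some ⟨W⃗⟩); Wᵢ x).
```

We pad the tuple stored in c with copies of (), so that the type of c is not a constituent of σ. Then c is automatically apart from every public reference.

The same equation holds for S′, with the same surrounding context. By Lemma 3.1(1), it suffices to prove Δ ⊢ Pᵢ ⊑ P′ᵢ for each i.

*Step 2: analyse the first move.* By Lemma 3.4, it suffices to prove, for each probe (p, h) of depth k,

> dom h ⊢ h!; Pᵢ[p/x] ⊑ h!; P′ᵢ[p/x].  (∗)

By (A3), the left side equals

```
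⌊ dom B ;  B ∪ h ∪ {c ↦ some ⟨W⃗⟩} ;  Wᵢ p ⌋,
```

and similarly on the right. The runs of Wᵢ p and W′ᵢ p do not involve c.

If the left run reaches Ω, then (∗) follows from Lemma 3.2. Otherwise (p, h) is a message and M replies to it. By trace inclusion, N gives the same reply. Let S₁ and S′₁ be the next states.

*Step 3: factor out the next state.* Suppose the reply is `call f (q,g)`. Let y⃗ list dom g ∖ dom h, and let v⃗ list the function variables of (q, g). Define

```
K  :=  y⃗ ← new; ⟨u⃗, v⃗, e⟩ ← □; g!; set c (some ⟨u⃗⟩); w ← f q; e w,
```

where u⃗ binds the old methods. If the reply is `ret (q,g)`, omit e and end with `ret q`. The context K depends only on the trace.

Let (H, E[f V]) be the end of the left run. Unfolding obj(S₁), reducing by β, and reordering allocations and assignments, we obtain

> dom h ⊢ K[obj(S₁)] ≡ ⌊dom H ∖ dom h; H ∪ {c ↦ some ⟨W⃗⟩}; E[f V]⌋.

For a return, the same holds with `ret V` in place of E[f V]. By Lemma 3.2, the left side of (∗) therefore equals K[obj(S₁)]. In the same way, the right side equals K[obj(S′₁)].

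The induction hypothesis gives dom g ⊢ obj(S₁) ⊑ obj(S′₁). Now (∗) follows from Lemma 3.1(1) and (3), and the induction is complete.

Finally consider the opening reply. If M has none, its run reaches Ω, so M ≡ Ω ⊑ N. Otherwise Step 3, with c omitted, reduces M ⊑ N to the inequation just proved for the first states. ∎

### 3.3 Bounded approximants

**Construction 3.8.** Given a program M, start from

```
br ← bracket; x ← M; L ← alloc []; cross x
```

and make two changes.

1. In `wrap`, replace the call `g x′` by `br (λ(). g x′)`. So that one `br` serves all types, we take it at the sum of the relevant result types, injecting inside the thunk and projecting afterwards.
2. Insert `tick ()` at the start of every function body, including those of M, `bracket` and the copycat.

Prefix the result with

```
c ← alloc 0; tick ← ret (λ(). n ← get c; t n; set c (n+1)).
```

Write Mᵏ for the instance t = `below_k`, and M^∞ for the instance t = `λn. ret ()`.

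**Lemma 3.9.** We have Mᵏ ⊑ M^∞ ≡ M by finite derivations. Moreover, Mᵏ is k-bounded and all its traces are bracketed.

*Proof.* The inequation follows from Ω ⊑ ret () and η. In M^∞, law (Count) makes `tick` trivial, and β removes its calls. Then (Bracket) and β undo the first change, and (Copy) leaves M.

*The shape of reachable states.* We show by induction on traces that each reachable state of Mᵏ has three properties.

- **(a)** The log contains every public reference.
- **(b)** Each free function variable f occurs only as `wrap f`.
- **(c)** Each method other than a frame has the form `wrap V`. Each frame begins with the check of an activation of `br`, followed by a `cross` of its argument.

By (c), the first code to inspect an incoming message is a `cross`. By (a), it visits the whole message. It therefore logs all new references and wraps all new function variables, which preserves (b).

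By (b), a call to a variable can only be the call in the body of some `wrap f`. Such a call directly follows a `cross` of its argument and the opening of an activation of `br`. A return can only come at the end of the main program or of a method `wrap V`, possibly continued in a frame, so it also directly follows a `cross`. In either case this last `cross` logs every outgoing reference and wraps every outgoing function. This restores (a) and (c).

*Boundedness.* At most k ticks succeed along any trace. An infinite run would make infinitely many applications. Every function other than the loop-free `tick` and `below_k` begins with a tick, so all runs are finite.

Consider a probe of depth k that is not a message. The initial `cross` cannot finish without calling `walk` on an unresolved variable. By (P2), it must first call `walk` at least k times. So the run reaches Ω before it inspects such a variable.

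For the same reason, only the finitely many messages that are probes of depth k can receive a reply. Each reply uses a tick, so Tr(Mᵏ) is finite.

*Bracketing.* Call an activation of `br` *open* from the time it installs its token until its check succeeds. Tokens are distinct, and a successful check restores the previous token. Hence the open activations form a stack, and a check succeeds only for the activation on top.

By induction on traces, the open activations between moves are exactly those inside the pending frames, in order of creation. By (c), every frame contains an activation and begins by checking its innermost one. So resuming any frame other than the most recent pending one reaches Ω. ∎

### 3.4 Tests and deferred divergence

The next lemma is the familiar definability half of full abstraction for traces [9, 12]. We prove it for our language.

**Lemma 3.10.** If M ≲ N, then every complete trace of M is a trace of N.

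*Proof.* Let n₀ m₁ n₁ … mₗ nₗ be a complete trace. We build a context that terminates on a program P exactly when P has this trace.

The context has one private cell. It holds the index j of the next expected reply, tagged with the values of the public references and non-frame methods received so far. Each function variable f of the environment is implemented by the stub `λx. listen(call f, x)`. The context itself, after initializing its cell, is

```
x ← □; listen(ret, x).
```

The procedure `listen` first checks that its label agrees with nⱼ. It then queries x and the public references, and continues with Ω unless it finds the message of nⱼ. If j = l, it returns ().

Otherwise it plays mⱼ₊₁, with message (p, h). It allocates the new references of h, performs h! with stubs for the function variables, and updates its cell. Then:

- if mⱼ₊₁ invokes a non-frame method U, it continues with `y ← U p; listen(ret, y)`;
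- if mⱼ₊₁ resumes a frame, it continues with `ret p`.

We use one copy of `listen` for each combination of argument and result types, with Ω in the branches that would be ill-typed.

Suppose P has followed the trace so far. By induction on j, the heap consists of the context's cell, the public cells, and the private heap of P with stubs substituted for function variables. The evaluation context consists of the pending frames in order of creation, each inside a waiting `listen(ret, −)`.

Between two calls of `listen`, the run is a substitution instance of the run in Construction 3.5. By (P1), the next check succeeds exactly when P gives the expected reply. Since the trace is bracketed, each `ret p` enters the intended frame. Since it is complete, the final `ret ()` ends the whole program. ∎

Contextual approximation says nothing about traces that cannot be completed. We remove them with (Defer).

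**Lemma 3.11.** Let M be a bounded program whose set 𝒯 of traces is non-empty and contains only bracketed traces. Let 𝒯° consist of the traces in 𝒯 that have a complete extension in 𝒯. There are programs D⁻ and D⁺ such that

- 𝒯 ⊆ Tr(D⁻);
- D⁻ ≡ D⁺ by (Defer);
- D⁺ is bounded, and Tr(D⁺) ⊆ 𝒯°.

*Proof.* Choose d so that every message in a move of 𝒯 is a probe of depth d. Let `scope` be the function of f given by the left side of (Defer) in D⁻, and by the right side in D⁺. The two programs are otherwise identical, so D⁻ ≡ D⁺.

They use two private cells. The cell s holds a trace u ∈ 𝒯, as a tag in a finite sum, together with the values of the environment's functions and the public references in u. The cell a holds a callback of type 1 ⇀ 1. We define three families of terms by downward induction on the finite tree 𝒯.

- **play(v)** performs the last reply of v, with message (q, g). It allocates the new references of g and records v in s. It performs g!, using stub(v, j) for the function variable naming method j. It ends with `ret q`, or with `w ← f q; stub(v, j′) w`, where j′ is the index of the new frame.

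- **turn(u, j, x)** runs a query of depth d on x and the public references of u. Suppose it finds a message m such that u, followed by the move (j, m) and some reply, is a trace v ∈ 𝒯. If v ∉ 𝒯°, it calls the function stored in a. It then continues with play(v). All other branches are Ω.

- **stub(t, j)**, for a method j introduced by the last reply of t, takes an argument x and reads u from s. If u does not extend t, it continues with Ω. If u extends t and is not complete, it runs turn(u, j, x). Otherwise it runs `scope (λb. set a b; turn(u, j, x))`.

Each program allocates s and a, and plays the opening reply.

By induction, every trace u of either program lies in 𝒯, and s holds u afterwards. If u is complete, no scope is open. Otherwise exactly one scope is open, its closing code lies in the oldest pending frame, and a holds its callback. In particular, a scope closes precisely at a return that makes the trace complete.

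In D⁻, suppose a scope closes on the way to a complete trace v ∈ 𝒯. Every prefix of v lies in 𝒯°, so the callback has not been invoked and the assertion succeeds. No other assertion is run. Hence D⁻ has every trace in 𝒯.

In D⁺, the callback is invoked only while its scope is open, and then it reaches Ω. Hence Tr(D⁺) ⊆ 𝒯°.

Finally, every run of D⁺ is finite. On a probe of depth d, a query takes the branch of that probe, which is Ω unless the probe is a message. So D⁺ is d-bounded. ∎

### 3.5 The main theorem

**Theorem 3.12 (Soundness and completeness).** For all computations Γ ⊢ M, N : σ,

> M ≲ N  if and only if  M ⊑ N.

When these hold, there is a derivation that uses (Limit) once, with a finite derivation of each of its premises. In particular, ≡ is contextual equivalence.

*Proof.* Soundness is Proposition 2.5. For completeness, we may assume that M and N are closed. Indeed, M ≲ N implies `ret (λx⃗. M)` ≲ `ret (λx⃗. N)`, where x⃗ lists Γ, and a derivation of the latter yields M ⊑ N by application and β.

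Fix k. By Lemma 3.9 and soundness, Mᵏ ≲ M ≲ N. Moreover, Mᵏ is bounded and its traces are bracketed. We claim that Mᵏ ⊑ N has a finite derivation.

If Tr(Mᵏ) is empty, this follows from Proposition 3.7. Otherwise apply Lemma 3.11 to 𝒯 = Tr(Mᵏ). By Lemma 3.10, every complete trace in 𝒯 belongs to Tr(N). Since Tr(N) is closed under prefixes,

> Tr(D⁺) ⊆ 𝒯° ⊆ Tr(N).

We also have Tr(Mᵏ) ⊆ Tr(D⁻), and both Mᵏ and D⁺ are bounded. Two applications of Proposition 3.7 give

> Mᵏ ⊑ D⁻ ≡ D⁺ ⊑ N.

As k was arbitrary, (Limit) gives M^∞ ⊑ N. Finally, M ≡ M^∞ by Lemma 3.9. ∎

Thus every contextual equivalence obtained by any of the methods of §1.2 is derivable, provided it can be stated in our language. This includes the equation of §1.1 and the equality of the two counters of Example 2.3.

**Corollary 3.13 (Hilbert–Post completeness).** The inequation ret () ⊑ Ω is not derivable. If any underivable inequation is added to the theory, then all inequations become derivable.

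*Proof.* The first claim follows from soundness. Suppose M ⊑ N is underivable. By Theorem 3.12, there is a context C such that C[M] terminates and C[N] does not.

A closed computation behaves in the same way in every heap. So Lemma 2.4 gives ret () ≲ C[M] and C[N] ≲ Ω, and both are derivable. Adding M ⊑ N therefore yields ret () ⊑ Ω. For any P and Q of the same type, we then have

> P ≡ (ret (); P) ⊑ (Ω; P) ≡ Ω ⊑ Q. ∎

The only long law in Figure 2 is (Copy). It is unnecessary for programs that keep their references to themselves.

**Corollary 3.14.** Suppose the types in Γ and σ are built from 1, nat, ×, + and ⇀. If M ≲ N, then M ⊑ N is derivable without (Copy). The computations M and N may use arbitrary reference types and recursive types internally.

*Proof.* There are no public references, so we may omit the log from Construction 3.8 and take `cross` to be `walk`. The rest of the proof is unchanged once we derive `walk x ≡ ret x`. We do so by induction on types.

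For 1, ×, + and ⇀, this follows from η. For nat, finite case analysis gives

```
below_k x; walk x  ≡  below_k x; ret x
```

for each k. Both sides are therefore below `walk x` and below `ret x`. Two applications of (Limit) finish the proof. ∎

## 4 Models of higher-order local store

Theorem 3.12 turns full abstraction into a matter of checking laws.

**Definition 4.1.** An *ordered model* assigns to each computation Γ ⊢ M : σ an element ⟦M⟧ of a poset depending on Γ and σ, in such a way that ⟦M⟧ ≤ ⟦N⟧ implies ⟦C[M]⟧ ≤ ⟦C[N]⟧. It is

- *continuous* if ⟦M[(λn. ret ())/t]⟧ is always the least upper bound of the ⟦M[below_k/t]⟧;
- *non-trivial* if ⟦ret ()⟧ ≰ ⟦Ω⟧;
- *fully abstract* if ⟦M⟧ ≤ ⟦N⟧ is equivalent to M ≲ N.

Continuity does not concern the store. It holds whenever the term constructors denote continuous maps of cpos, Ω denotes the least element, and nat denotes the discrete natural numbers.

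**Theorem 4.2.** A continuous ordered model is fully abstract if and only if it is non-trivial and satisfies the equations and inequations of Figures 1 and 2.

*Proof.* A fully abstract model is non-trivial, and satisfies the laws by Proposition 2.5.

Conversely, the inequations true in a continuous model are closed under contexts and under (Limit). If they include the laws, they include ≲ by Theorem 3.12. If they included anything more, Corollary 3.13 would make the model trivial. ∎

No adequacy proof or definability argument is needed for the individual model. The theorem also locates failures: a non-trivial continuous model that is not fully abstract must refute a specific instance of one of the listed laws.

## 5 Conclusions and future work

We have shown that the theory of higher-order local store is generated by the basic laws, five further equation schemes, and continuity. Every consistent theory in our language that contains these is contextual approximation itself. Several questions remain.

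1. Our language is monomorphic. At a polymorphic interface, messages would carry abstract types, and the copycat could no longer be defined by recursion on types. A complete theory would need laws of parametricity that take account of reference equality.

2. We have erased the `step` effect of [22], and we do not address the soundness conjecture of that paper. It would be interesting to axiomatize the equivalence that counts steps, with Löb induction in place of (Limit).

3. We do not claim that the laws are independent. The examples behind (Bracket) and (Defer) fail in the presence of control operators [5], and each of these two laws is used at only one point of our proof. This suggests complete theories for the corresponding extensions of the language.

4. Theorem 4.2 gives a concrete target for possible-worlds semantics. The main task is to construct a monad for semantic worlds that validates (Lazy), and so cannot tell whether a cell captured by a closure has been allocated yet.
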